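\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\textbf{\textsc{Covering sets of small integers\\ by arithmetic progressions}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heath proved in 1990 that it is NP-complete to decide whether a finite set
of integers is a union, or a disjoint union, of $k$ arithmetic progressions.
His integers are exponentially large, and it has remained open whether these
problems are NP-complete in the strong sense. We prove that both are, already
for sets of $n$ integers of size $O(n^2)$. We also show that both are hard to
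approximate for subsets of $[1,N]$, even in time polynomial in $N$. For
covers, no constant factor is attainable unless ${\rm P}={\rm NP}$. Nor is the
factor $(\log N)^{1-\eps}$, unless NP has quasi-polynomial algorithms, so the
greedy algorithm is close to optimal. For partitions, even a factor $N^\gamma$,
with $\gamma>0$ absolute, is NP-hard.
\end{abstract}

\section{Introduction}\label{intro}

The set
\[
\{1,\,3,\,5,\,6,\,9,\,12,\,13,\,15,\,17\}
\]
is the union of the two arithmetic progressions $1,5,9,13,17$ and
$3,6,9,12,15$. If the progressions are required to be disjoint, three are
needed. Here and below a \emph{progression} is a finite arithmetic progression,
and sets with one or two elements count as progressions. For a finite set $X$
of integers, let $c(X)$ be the least number of progressions whose union is $X$,
and let $c^*(X)$ be the least number into which $X$ can be partitioned. In both
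cases every term of every progression must belong to $X$.

Heath \cite{He} showed in 1990 that deciding whether $c(X)\le k$, and deciding
whether $c^*(X)\le k$, are NP-complete problems. The integers in his proof are
exponentially large in terms of $|X|$. His theorem is therefore compatible with
the existence of an algorithm which treats every $X\subseteq[1,N]$ in time
polynomial in $N$, as dynamic programming does for the knapsack problem. This
leaves the following question.

\medskip
\noindent{\bf Question.}
{\em Are the two problems strongly NP-complete? That is, do they remain
NP-complete when the members of $X$ are bounded by a polynomial in $|X|$?}
\medskip

In this paper we answer the question affirmatively, and we show that for such
sets $c(X)$ and $c^*(X)$ are hard even to estimate.

The closest earlier work is that of Bliznets, Nederlof and Szil\'agyi
\cite{BNS}. They proved strong NP-completeness for an analogous covering problem
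modulo a prime, the prime being part of the input, but not for the problems in
the integers. They also gave algorithms for Heath's two problems whose running
times are $2^{O(k^2)}$ and $2^{O(k^3)}$ times a polynomial. One of their tools
is the theorem of Crittenden and Vanden Eynden \cite{CV} that $k$ residue
classes which cover $2^k$ consecutive integers cover $\Z$.

There is an easy positive result on approximation. A set $X$ of $n\ge2$ integers
contains at most $n^2$ maximal progressions, since each is determined by its
first two terms. The greedy algorithm for set cover \cite{J} thus finds, in
polynomial time, a cover of $X$ by at most
\begin{equation}\label{greedy}
(1+\log n)\,c(X)
\end{equation}
progressions. We know of no earlier lower bound to set against \eqref{greedy}.

Say that $c$ is \emph{approximable within} $\rho=\rho(N)$ if some algorithm,
given $N\ge3$ and a set of integers $X\subseteq[1,N]$, returns a number between
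$c(X)$ and $\rho\,c(X)$ in time polynomial in $N$. The same definition applies
to $c^*$. Our results are as follows.

\medskip
\noindent{\bf Theorem A.}
{\em There is an absolute constant $C$ such that it is NP-complete to decide,
for a set $X$ of $n$ integers in $[1,Cn^2]$, whether $c(X)\le n/3$. The same
holds for $c^*(X)$.}
\medskip

\noindent{\bf Theorem B.}
{\em If $c$ is approximable within some constant, then ${\rm P}={\rm NP}$. If
$c$ is approximable within $(\log N)^{1-\eps}$ for some $\eps\in(0,1)$, then
every problem in NP can be solved in time $\exp((\log\ell)^{O(1)})$ on inputs of
length $\ell$.}
\medskip

\noindent{\bf Theorem C.}
{\em There is an absolute constant $\gamma>0$ such that if $c^*$ is approximable
within $N^\gamma$, then ${\rm P}={\rm NP}$.}
\medskip

\noindent
These are proved in Sections \ref{basic}, \ref{covers} and \ref{partitions},
respectively. Since $|X|\le N$, Theorems B and C also rule out the factors
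$(\log|X|)^{1-\eps}$ and $|X|^\gamma$. By \eqref{greedy}, the exponent $1$ in
Theorem B cannot be increased. Theorem C shows that, unless ${\rm P}={\rm NP}$,
nothing like \eqref{greedy} is available for partitions.

Theorem A comes from a configuration of six points which imitates a three-term
progression on any three given integers. Theorems B and C need long
progressions, and here the requirement that all terms lie in $X$ is the main
obstacle. The Chinese remainder theorem readily turns a covering problem in a
product of finite sets into a problem about residue classes. But these classes
contain many integers that play no part in the original problem, and those must
be covered too. In Section \ref{boxes} we stack many copies of the problem in
the plane, so that the unwanted integers line up in columns and become cheap to
cover. A thin set of deletions prevents the other integers from being covered in
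the same way. The outcome is Theorem \ref{transfer}, which preserves the optimum
up to a constant factor, for covers and partitions alike.

Two gaps remain. We do not know whether $c$ is approximable within $o(\log N)$.
Also, the constant $\gamma$ that comes from our proof is very small, and we do
not know its best value.

\section{A basic lemma and Heath's problems}\label{basic}

Throughout the paper, intervals are sets of integers, and $A\ll B$ means
$A=O(B)$. In this section we use the NP-completeness of \emph{exact cover by
$3$-sets} \cite{GJ}: given a finite set $E$ and a family $\cF$ of three-element
subsets of $E$, decide whether some subfamily of $\cF$ partitions $E$. Our
reduction is a local replacement in the sense of \cite[Section 3.2]{GJ}. We
carry it out first in a free abelian group.

Let $\Gamma$ be the free abelian group with basis $y_e$ ($e\in E$) and $w_\tau$
($\tau\in\cF$). Fix $\tau\in\cF$, write $y_1,y_2,y_3$ for the basis vectors that
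belong to its three elements, and put $s=2y_2-y_1-y_3$. The six points
\emph{attached to} $\tau$ are
\[
u_1=w_\tau,\quad u_2=w_\tau+2s,\quad u_3=w_\tau-2s,
\qquad v_i=6y_i-u_i\quad(i=1,2,3).
\]
They satisfy
\begin{equation}\label{relations}
u_2+u_3=2u_1,\qquad v_1+v_3=2v_2,\qquad u_i+v_i=2\cdot 3y_i .
\end{equation}
Let $W\subset\Gamma$ consist of the points $3y_e$ for $e\in E$, together with
the points attached to the members of $\cF$. Then $W$ has $n=|E|+6|\cF|$
elements.

\begin{lem}\label{basiclem}
The three-term progressions in $W$ are exactly the sets
\[
\{u_1,u_2,u_3\},\qquad\{v_1,v_2,v_3\},\qquad\{u_i,3y_i,v_i\}\quad(i=1,2,3),
\]
five for each $\tau\in\cF$.
\end{lem}

\begin{proof}
These sets are progressions by \eqref{relations}. Conversely, suppose that
$\xi+\zeta=2\eta$ with $\xi,\eta,\zeta\in W$ distinct. The points $3y_e$ are
linearly independent, so one of $\xi,\eta,\zeta$ is attached to some $\tau$. The
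coefficient of $w_\tau$ is $1$ in the $u_i$, is $-1$ in the $v_i$, and is $0$ in
every other point of $W$. Its values in $(\xi,\eta,\zeta)$ must therefore be
$\pm(1,1,1)$ or $\pm(1,0,-1)$.

The first alternative gives $\{u_1,u_2,u_3\}$ or $\{v_1,v_2,v_3\}$. In the
second, there are $i,j$ with
\[
2\eta=u_i+v_j=6y_j+(u_i-u_j).
\]
The right side involves none of the vectors $w_{\tau'}$, so $\eta=3y_e$ for some
$e$. If $i\ne j$, then $u_i-u_j$ is a nonzero multiple of $s$, and the right
side involves at least two of $y_1,y_2,y_3$, which is impossible. Hence $i=j$
and $\eta=3y_i$.
\end{proof}

\begin{lem}\label{projection}
In polynomial time one can find an injection $\phi:W\to[1,Cn^2]$, with $C$
absolute, such that for all $\xi,\eta,\zeta\in W$,
\[
\phi(\xi)+\phi(\zeta)=2\phi(\eta)\quad\Longleftrightarrow\quad\xi+\zeta=2\eta .
\]
\end{lem}

\begin{proof}
Let $D$ be the set of nonzero vectors $\xi+\zeta-2\eta$, where
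$\xi,\eta,\zeta\in W$ need not be distinct. Taking $\zeta=\eta$, we see that $D$
contains all differences of distinct points of $W$. Order the basis of $\Gamma$
with the $y_e$ first, and assign each member of $D$ to the last basis vector
that occurs in it.

Each basis vector is assigned $O(n^2)$ members of $D$. Indeed, if the basis
vector is $w_\tau$, then one of $\xi,\eta,\zeta$ is attached to $\tau$. If it is
$y_e$, then every $w_\tau$ cancels. So either one of $\xi,\eta,\zeta$ is $3y_e$,
or two of them are attached to the same $\tau$. In each case there are $O(n^2)$
triples.

We define a homomorphism $\Gamma\to\Z$ on one basis vector at a time. A member
of $D$ assigned to the current basis vector is sent to $0$ by at most one choice
of the current value. So there is always a nonnegative value of size $O(n^2)$
which sends none of them to $0$. The resulting homomorphism vanishes nowhere on
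$D$. It is $O(n^2)$ on $W$, since each point of $W$ involves at most four basis
vectors, with bounded coefficients. Adding a suitable constant gives $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Both problems are clearly in NP. Let $X=\phi(W)$. By Lemma \ref{projection}, the
progressions in $X$ correspond to those in $W$.

Suppose that a subfamily $\cF'$ partitions $E$. For $\tau\in\cF'$ take the three
sets $\{u_i,3y_i,v_i\}$, and for every other $\tau$ take $\{u_1,u_2,u_3\}$ and
$\{v_1,v_2,v_3\}$. This partitions $W$, so $c(X)\le c^*(X)\le n/3$.

Now suppose that $c(X)\le n/3$. No two of the sets in Lemma \ref{basiclem} share
two points, so $W$ contains no four-term progression. A cover by at most $n/3$
progressions is thus a partition into three-term progressions. Let $\cF'$ be the
family of those $\tau$ for which the partition uses one of the sets
$\{u_i,3y_i,v_i\}$. For such a $\tau$ it cannot use $\{u_1,u_2,u_3\}$, so it
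must use all three of these sets in order to cover $u_1,u_2,u_3$. As each point
$3y_e$ is covered exactly once, $\cF'$ partitions $E$.
\end{proof}

\section{Boxes and residue classes}\label{boxes}

The sets of Section \ref{basic} always satisfy
$n/3\le c(X)\le c^*(X)\le\lceil n/2\rceil$, so they are of no use for Theorems B
and C. We now give a more flexible construction.

Let $d\ge2$, and let $\Omega=\Omega_1\times\dots\times\Omega_d$, where each
$\Omega_i$ is a finite set of size $a_i\ge2$. A \emph{box} is a subset of
$\Omega$ obtained by fixing the values of some coordinates and leaving the rest
free. A box $B$ lies in a box $B'$ exactly when every coordinate fixed by $B'$
is fixed to the same value by $B$. Two boxes are disjoint exactly when they fix
some coordinate to different values.

A \emph{box system} $(\Omega,\cS,T)$ consists of a family $\cS$ of boxes and a
nonempty set $T$ contained in their union. Let $\kappa$ be the least number of
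members of $\cS$ whose union contains $T$. Let $\kappa^*$ be the least number of
pairwise disjoint boxes, each contained in a member of $\cS$, whose union
contains $T$. Since single points are boxes,
\[
1\le\kappa\le\kappa^*\le|T|.
\]

\begin{thm}\label{transfer}
Given a box system, one can construct, in time polynomial in $d^d|\Omega|$,
positive integers $K$ and $N\ll(d^d|\Omega|)^{28}$ and a set $X\subseteq[1,N]$
such that
\[
\tfrac14K\kappa\le c(X)\le3K\kappa,\qquad
\tfrac14K\kappa^*\le c^*(X)\le3K\kappa^* .
\]
\end{thm}

We prepare for the proof with some notation and three lemmas. Identify
$\Omega_i$ with $\{0,1,\dots,a_i-1\}$. For $i=1,\dots,d$ in turn, let $p_i$ be
the least prime exceeding $a_i$ that has not yet been chosen. It is among the
first $a_i+d$ primes, so $p_i\le(a_i+d)^2\le(a_id)^2$. With $Q=p_1\cdots p_d$ we
have
\begin{equation}\label{Qsize}
\max(15,|T|)\le Q\le(d^d|\Omega|)^2 .
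\end{equation}

If a box $B$ fixes the coordinates $i\in I$ to the values $b_i$, let
\[
\wt B=\{x\in\Z:\ x\equiv b_i\ ({\rm mod}\ p_i)\ \text{ for all }i\in I\}.
\]
This is a residue class whose modulus divides $Q$. The map $B\mapsto\wt B$
preserves inclusion and disjointness, and it sends each point $t\in\Omega$ to a
class $\wt t$ modulo $Q$. Put
\[
Z=\bigcup_{S\in\cS}\wt S,\qquad \wt T=\bigcup_{t\in T}\wt t .
\]
Both sets have period $Q$, and $\wt T\subseteq Z$.

\begin{lem}\label{oneclass}
Every residue class contained in $Z$ is contained in $\wt S$ for some $S\in\cS$.
\end{lem}

\begin{proof}
Let the class have modulus $q$. By the Chinese remainder theorem it contains an
integer $x$ with $x\equiv a_i\pmod{p_i}$ for every $i$ such that $p_i\nmid q$.
Choose $S\in\cS$ with $x\in\wt S$. Since $a_i$ is not congruent modulo $p_i$ to
any member of $\Omega_i$, the box $S$ fixes only coordinates $i$ with
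$p_i\mid q$. Every member of the class is congruent to $x$ modulo these primes,
and so lies in $\wt S$.
\end{proof}

The classes that arise from a partition of our set $X$ may have moduli that do
not divide $Q$. We deal with this by separating the residue modulo $Q$ from the
remaining information and averaging over the latter. A decomposition of this
kind is used for systems of congruences by Filaseta, Ford, Konyagin, Pomerance
and Yu \cite[Lemma 3.1]{FFKPY}.

\begin{lem}\label{fibre}
Let $C_1,\dots,C_s$ be residue classes contained in $Z$.

{\rm(a)} If each class $\wt t$, $t\in T$, meets some $C_j$, then $\kappa\le s$.

{\rm(b)} If the $C_j$ are pairwise disjoint and
$\wt T\setminus(C_1\cup\dots\cup C_s)$ has density less than $1/Q$, then
$\kappa^*\le s$.
\end{lem}

\begin{proof}
By Lemma \ref{oneclass} there are $S_j\in\cS$ with $C_j\subseteq\wt S_j$. If
$\wt t$ meets $C_j$, then $t\in S_j$. This proves (a).

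For (b), let $L$ be a common multiple of $Q$ and the moduli of the $C_j$. For
each prime power $p^e$ exactly dividing $L$, write the residue of $x$ modulo
$p^e$ with $e$ digits in base $p$. These digits determine $x$ modulo $L$ and can
be chosen independently. Each $C_j$ is defined by prescribing some of them.

Call a set of residues modulo $L$ a \emph{fibre} if it is obtained by
prescribing every digit except the units digits in the bases $p_1,\dots,p_d$.
The fibres partition $\Z/L\Z$ into sets of size $Q$. By hypothesis, a fibre
contains on average fewer than one element of
$\wt T\setminus(C_1\cup\dots\cup C_s)$, so some fibre contains none.

The units digits identify this fibre with $\prod_i\{0,\dots,p_i-1\}$, which
contains $\Omega$. Under this identification each $C_j$ meets $\Omega$ either in
the empty set or in a box contained in $S_j$. These boxes are pairwise disjoint,
and their union contains $T$.
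\end{proof}

Choose a prime $b$ with $7Q\le b\le14Q$, and set
\[
K=b^7,\qquad M=2Q^7,\qquad N=2MK .
\]
Then $M\le K$, and $N\ll Q^{14}\le(d^d|\Omega|)^{28}$ by \eqref{Qsize}. Write
each $r\in[0,K-1]$ with seven digits in base $b$. Call $r$ \emph{dead} if one of
these digits is $0$, and \emph{live} otherwise. The number of dead integers is
at most
\begin{equation}\label{dead}
7K/b\le K/Q .
\end{equation}
The next lemma is the classical observation about missing digits that goes back
to Szekeres (see \cite{ET}).

\begin{lem}\label{digits}
Every progression of $b$ terms in $[0,K-1]$ contains a dead integer.
\end{lem}

\begin{proof}
Write the terms as $r+jb^hq$ for $0\le j<b$, where $0\le h\le6$ and $b\nmid q$.
The digit of such a term in place $h$ is congruent to $\lfloor r/b^h\rfloor+jq$
modulo $b$. As $b$ is prime, this digit is $0$ for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
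Let
\[
Y=\bigl\{(x,r)\in[1,M]\times[0,K-1]:\ x\in Z,\ \text{ and $r$ is live if }x\in\wt T\bigr\},
\]
and let $X\subseteq[1,N]$ be the image of $Y$ under the injection
$(x,r)\mapsto x+2Mr$. All of this can be computed in time polynomial in $Q$. If
$x_1,x_2,x_3\in[1,M]$, then $|x_1+x_3-2x_2|<2M$. Hence three members of $X$ are
in arithmetic progression exactly when the corresponding points of $Y$ are, and
we may work with progressions in $Y\subset\Z^2$.

The sets $r={\rm const}$ are \emph{rows}, and the sets $x={\rm const}$ are
\emph{columns}. We treat the two assertions together, writing $\lambda=\kappa$
in the case of covers and $\lambda=\kappa^*$ in the case of partitions. By
\eqref{Qsize}, $1\le\lambda\le Q$.

We begin with the upper bound. Let $B_1,\dots,B_\lambda$ be boxes as in the
definition of $\lambda$, and let $V=\bigcup_j\wt B_j$, so that
$\wt T\subseteq V\subseteq Z$. In each live row take the $\lambda$ progressions
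$\wt B_j\cap[1,M]$. In each dead row, split $(V\setminus\wt T)\cap[1,M]$ into at
most $Q$ progressions of difference $Q$. The remaining points of $Y$ are those
with $x\in Z\setminus V$, and they form at most $M$ complete columns. By
\eqref{dead}, we have used at most
\[
K\lambda+(K/Q)Q+M\le3K\lambda
\]
progressions. They are pairwise disjoint if the $B_j$ are.

For the lower bound, suppose that $Y$ has a cover, or a partition, by fewer than
$K\lambda/4$ progressions. Call a point $(x,r)\in Y$ \emph{marked} if
$x\in\wt T$. Marked points occur only in live rows. Call a progression
\emph{horizontal} if it lies in one row, and \emph{oblique} otherwise.

An oblique progression that contains a marked point has fewer than $bQ$ terms.
Indeed, every $Q$-th term in either direction from that point has the same value
of $x$ modulo $Q$, and so is marked too. If there were $bQ$ terms, we would
obtain $b$ live rows in arithmetic progression, contrary to Lemma \ref{digits}.
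Thus the oblique progressions of the cover contain fewer than $KbQ^2/4$ marked
points altogether.

It follows that fewer than $K/4$ rows have more than $bQ^2$ marked points on
oblique progressions. Also, fewer than $K/4$ rows contain $\lambda$ or more of
the horizontal progressions, and at most $K/15$ rows are dead. So we can fix a
live row in which fewer than $\lambda$ horizontal progressions cover all but at
most $bQ^2$ members of $\wt T\cap[1,M]$.

Divide $[1,M]$ into $2Q$ intervals of length $Q^6$. The progressions in our row
have fewer than $2Q$ first and last terms, so one of these intervals, say $J$,
contains no first or last term. Each of the progressions that meets $J$ then
agrees on $J$ with the whole residue class that it spans. Let $C_1,\dots,C_s$ be
those of these classes whose moduli are at most $Q^3$. Thus
\begin{equation}\label{few}
s<\lambda .
\end{equation}
Each $C_j$ has at least $Q^3$ consecutive terms in $J$, and they lie in $Z$.
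Since $Z$ has period $Q$, we get $C_j\subseteq Z$. A class of modulus greater
than $Q^3$ has at most $Q^3$ terms in $J$. Therefore
\begin{equation}\label{missed}
\bigl|(\wt T\cap J)\setminus(C_1\cup\dots\cup C_s)\bigr|
\le bQ^2+Q\cdot Q^3\le14Q^3+Q^4\le2Q^4 .
\end{equation}

Each class $\wt t$ has $Q^5>2Q^4$ members in $J$, so by \eqref{missed} it meets
some $C_j$. In the case of covers, Lemma \ref{fibre}(a) now contradicts
\eqref{few}.

In the case of partitions the sets $C_j\cap J$ are pairwise disjoint. A nonempty
intersection of two of the $C_j$ would be a class of modulus at most $Q^6=|J|$,
and would meet $J$. So the $C_j$ are themselves pairwise disjoint, and
$\wt T\cap(C_1\cup\dots\cup C_s)$ is a disjoint union of at most $|T|s\le Q^2$
residue classes. A class of density $\theta$ has at most $\theta|J|+1$ members
in $J$. Moreover, the proportion of $J$ that lies in $\wt T$ is exactly the
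density of $\wt T$, because $Q$ divides $|J|$. By \eqref{missed}, the density of
$\wt T\setminus(C_1\cup\dots\cup C_s)$ is thus at most
\[
\frac{2Q^4+Q^2}{Q^6}<\frac1Q .
\]
Now Lemma \ref{fibre}(b) contradicts \eqref{few}, and the theorem is proved.
\end{proof}

\begin{remark}
The points of $\bigcup\cS$ outside $T$ may be covered but need not be. The idea
of removing such optional points by making many copies of a problem is familiar
from the minimization of Boolean formulas; see \cite{AHMPS} and \cite{Fel}.
\end{remark}

\section{Lower bounds for approximating $c(X)$}\label{covers}

We derive the two parts of Theorem B from two known hardness results.

An instance of \emph{label cover} consists of a regular bipartite graph with
sides $U$ and $V$, two disjoint alphabets $\Sigma$ and $\Sigma'$, and a map
$\pi_e:\Sigma\to\Sigma'$ for each edge $e$. In particular $|U|=|V|$, and we may
assume that $|U|\ge2$. A labelling gives each $u\in U$ a letter
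$\sigma_u\in\Sigma$ and each $v\in V$ a letter $\sigma_v\in\Sigma'$. It
\emph{satisfies} the edge $e=uv$ if $\pi_e(\sigma_u)=\sigma_v$. The following is
a standard consequence of the PCP theorem \cite{ALMSS} and Raz's parallel
repetition theorem \cite{R}. (The graphs in Feige's version \cite{Fei} are
biregular, and duplicating vertices makes them regular.)

\begin{lem}\label{labelcover}
For every $\delta>0$ there are fixed alphabets $\Sigma,\Sigma'$ for which it is
NP-hard to distinguish instances in which some labelling satisfies all edges
from instances in which no labelling satisfies more than a proportion $\delta$
of them.
\end{lem}

For $f:\{0,1\}^d\to\{0,1\}$, let ${\rm dnf}(f)$ be the least number of terms in
a disjunctive normal form for $f$. Equivalently, it is the least number of boxes
whose union is $f^{-1}(1)$. Khot and Saket \cite{KS} proved that this quantity
is hard to approximate from the truth table of $f$. We state their result as the
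reduction that establishes it.

\begin{lem}\label{khotsaket}
For every $\eta\in(0,1)$ there is an algorithm which, given a $3$-SAT formula of
length $\ell$, computes in time $\exp((\log\ell)^{O(1)})$ a number $s\ge1$ and
the truth table of a function $f$ of $d\ge2$ variables, with the following
property. If the formula is satisfiable, then ${\rm dnf}(f)\le s$, and otherwise
${\rm dnf}(f)\ge d^{1-\eta}s$.
\end{lem}

\begin{proof}[Proof of Theorem B]
For the first assertion we put the set cover construction of Lund and Yannakakis
\cite{LY} into the form of a box system. Given an instance of label cover, let
\[
\Omega=U\times V\times\{0,1\}^{\Sigma}\times\{0,1\}^{\Sigma'} .
\]
For $u\in U$ and $\sigma\in\Sigma$, let $S(u,\sigma)$ be the box that fixes the
first coordinate to $u$ and the coordinate $\sigma$ to $1$. For $v\in V$ and
$\sigma'\in\Sigma'$, let $S(v,\sigma')$ fix the second coordinate to $v$ and the
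coordinate $\sigma'$ to $1$. These boxes form $\cS$. The set $T$ consists of the
points
\[
t(e,A)=\bigl(u,\ v,\ {\bf 1}_{\pi_e^{-1}(A)},\ {\bf 1}_{\Sigma'\setminus A}\bigr),
\]
where $e=uv$ is an edge and $A\subseteq\Sigma'$. For any $\sigma\in\Sigma$, the
point $t(e,A)$ lies in $S(u,\sigma)$ or in $S(v,\pi_e(\sigma))$. So we have a
box system, and $\kappa\le2|U|$ if some labelling satisfies all edges.

Conversely, suppose that $2\mu|U|$ members of $\cS$ cover $T$. For a vertex $w$,
let $L(w)$ be the set of letters $\sigma$ such that $S(w,\sigma)$ is used. If
$e=uv$, then $t(e,L(v))$ lies in none of the boxes used at $v$, and so it lies
in a box used at $u$. Hence $\pi_e(\sigma)\in L(v)$ for some $\sigma\in L(u)$.

Give each vertex $w$ an independent, uniformly random letter from $L(w)$. The
edge $uv$ is satisfied with probability at least
\[
\frac1{|L(u)|\,|L(v)|}\ge\frac4{(|L(u)|+|L(v)|)^2}.
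\]
By regularity, the average of $|L(u)|+|L(v)|$ over the edges is $2\mu$. By
convexity, some labelling satisfies a proportion at least $\mu^{-2}$ of the
edges. So in the second case of Lemma \ref{labelcover} we have
$\kappa\ge2|U|\delta^{-1/2}$.

For fixed $\delta$ the number of coordinates is constant, and Theorem
\ref{transfer} produces $X$ in polynomial time. In the two cases of Lemma
\ref{labelcover} we have, respectively,
\[
c(X)\le6K|U|\qquad\text{and}\qquad c(X)\ge\tfrac12K|U|\delta^{-1/2}.
\]
An approximation within any factor less than $\delta^{-1/2}/12$ tells these
apart. As $\delta$ is arbitrary, the first assertion follows.

For the second assertion, apply Lemma \ref{khotsaket} with $\eta=\eps/2$. We may
assume that $f$ is not identically $0$. Take $\Omega=\{0,1\}^d$ and
$T=f^{-1}(1)$, and let $\cS$ be the family of all boxes contained in $T$. Then
$\kappa={\rm dnf}(f)$. Theorem \ref{transfer} gives a set $X\subseteq[1,N]$ with
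$\log N\ll d\log d$, such that
\[
c(X)\le3Ks\qquad\text{or}\qquad c(X)\ge\tfrac14Kd^{1-\eps/2}s
\]
according as the formula is satisfiable or not.

If $d$ exceeds a constant depending on $\eps$, then
$(\log N)^{1-\eps}<d^{1-\eps/2}/12$, and the assumed algorithm decides which
case holds. For smaller $d$ we compute ${\rm dnf}(f)$ directly. Finally,
$d\le(\log\ell)^{O(1)}$, since the truth table was written down in time
$\exp((\log\ell)^{O(1)})$. So $N$ and the total running time are also at most
$\exp((\log\ell)^{O(1)})$.
\end{proof}

\section{Partitions into progressions}\label{partitions}

For partitions a much larger gap is possible, because two boxes may be
incompatible on account of a common point that is not in $T$. We use such
conflicts to encode the edges of a graph. Garey, Johnson and Stockmeyer
\cite{GJS} proved that it is NP-complete to decide whether a graph of maximum
degree at most $4$ is $3$-colourable.

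\begin{lem}\label{colouring}
Let $G$ be a graph with $m\ge2$ vertices and maximum degree at most $4$. In
polynomial time one can construct a box system, with $d$ an absolute constant
and $|\Omega|\le m^{O(1)}$, such that $\kappa^*\le m^3$ if $G$ is
$3$-colourable, and $\kappa^*\ge m^4$ otherwise.
\end{lem}

\begin{proof}
Each vertex has at most $16$ others within distance $2$. So we can greedily give
each vertex $v$ a \emph{type} $\chi(v)\in[1,17]$ in such a way that vertices at
distance $1$ or $2$ have different types. In the subgraph induced by the
vertices of any two types, every component is then a single vertex or a single
edge.

Put $k=m^2$. The set $T$ has a point $t(v,z)$ for each vertex $v$ and each
$z=(z_1,z_2,z_3)\in[1,k]^3$. Every coordinate takes values in the same alphabet
of $O(m^6)$ distinct symbols: the vertices and edges of $G$, the pairs $(v,j)$
with $j\in[1,k]$, and the triples $z$. There are two kinds of coordinates.

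\begin{itemize}
\item For each pair $\{g,h\}$ of distinct types there is a coordinate of the
first kind. If $\chi(v)\in\{g,h\}$, its value at $t(v,z)$ is the component of
$v$ in the subgraph induced by the types $g$ and $h$. Otherwise its value is
$z$.
\item For each pair $\{(g,\alpha),(h,\beta)\}$, where $g\ne h$ are types and
$\alpha\ne\beta$ are in $\{1,2,3\}$, there is a coordinate of the second kind.
Its value at $t(v,z)$ is $(v,z_\alpha)$ if $\chi(v)=g$, is $(v,z_\beta)$ if
$\chi(v)=h$, and is $z$ otherwise.
\end{itemize}

The family $\cS$ has a box $S(v,\alpha,j)$ for each vertex $v$, each
$\alpha\in\{1,2,3\}$ and each $j\in[1,k]$. This box fixes every coordinate of
the first kind that involves $\chi(v)$, the value being the corresponding
component of $v$. It fixes every coordinate of the second kind that involves
$(\chi(v),\alpha)$ to the value $(v,j)$. The other coordinates are free. From
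the definitions,
\begin{equation}\label{plane}
S(v,\alpha,j)\cap T=\{t(v,z):z_\alpha=j\}.
\end{equation}

We need three further facts.

\smallskip
(i) \emph{A box $B\subseteq S(v,\alpha,j)$ that contains more than $k$ points of
$T$ equals $S(v,\alpha,j)$.}
By \eqref{plane}, for each $\beta\ne\alpha$ two of these points differ in
$z_\beta$. A coordinate that is free in $S(v,\alpha,j)$ has, at $t(v,z)$, the
value $z$ or the value $(v,z_\beta)$ for some $\beta\ne\alpha$. So it is not
constant on $B$.

\smallskip
(ii) \emph{If $u$ and $v$ are distinct and not adjacent, then $S(u,\alpha,i)$
and $S(v,\beta,j)$ are disjoint.}
Take a pair of types that contains $\chi(u)$ and $\chi(v)$. Both boxes fix the
corresponding coordinate of the first kind, and the values differ because $u$
and $v$ lie in different components.

\smallskip
(iii) \emph{If $u$ and $v$ are adjacent, then $S(u,\alpha,i)$ and
$S(v,\beta,j)$ are disjoint if and only if $\alpha\ne\beta$.}
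The only coordinate of the first kind fixed by both boxes is
$\{\chi(u),\chi(v)\}$, and both fix it to the edge $uv$. The only candidate of
the second kind is $\{(\chi(u),\alpha),(\chi(v),\beta)\}$. This coordinate
exists exactly when $\alpha\ne\beta$, and it is then fixed to the different
values $(u,i)$ and $(v,j)$.
\smallskip

Suppose that $v\mapsto\alpha(v)$ is a proper $3$-colouring. By \eqref{plane},
the $mk$ boxes $S(v,\alpha(v),j)$ cover $T$. Those with the same $v$ are
pairwise disjoint by definition, and the other pairs are disjoint by (ii) and
(iii). Hence $\kappa^*\le mk=m^3$.

Conversely, suppose that $T$ is covered by fewer than $m^4=k^2$ pairwise
disjoint boxes, each contained in a member of $\cS$. For each vertex $v$, one of
them contains more than $k$ of the $k^3$ points $t(v,z)$. By \eqref{plane} and
(i), this box is $S(v,\alpha(v),j)$ for some $\alpha(v)$ and $j$. By (iii), the
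map $v\mapsto\alpha(v)$ is a proper $3$-colouring.
\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Theorem \ref{transfer} to the box system of Lemma \ref{colouring}. In
polynomial time we obtain $X\subseteq[1,N]$ with $N\le m^{A}$, where $A$ is an
absolute constant. We have $c^*(X)\le3Km^3$ if $G$ is $3$-colourable, and
$c^*(X)\ge Km^4/4$ otherwise. Let $\gamma=1/(2A)$. For $m>144$ we have
$N^\gamma\le\sqrt m<m/12$, so an approximation within $N^\gamma$ decides whether
$G$ is $3$-colourable.
\end{proof}

\begin{remark}
By \eqref{plane}, the system of Lemma \ref{colouring} has $\kappa\le m^3$ for
every graph $G$. Taking $G$ not $3$-colourable, we find unconditionally that for
infinitely many $N$ there is a set $X\subseteq[1,N]$ with
$c^*(X)\ge N^\gamma c(X)$.
\end{remark}

\end{document}
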